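# A short proof of adaptivity for confidence intervals under monotonicity and convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Low and Xia (2013) proved that the value of a monotone or convex regression function at a point admits an honest confidence interval whose expected length, at every function in the class, is within a constant factor of the smallest possible. We give a short proof that covers both classes at once and has smaller constants. The biases of a sequence of local averages are bounded simultaneously by statistics independent of those averages. The shortest of the resulting intervals then keeps its coverage, and its length needs almost no analysis. The same argument applies to equispaced regression.

## 1. Introduction

A nonparametric confidence interval should cover the truth over a large class of functions, and it should be short when the true function is easy to estimate. To compare these demands, consider the white noise model

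$$
dY(t)=f(t)\,dt+n^{-1/2}\,dW(t),\qquad -\tfrac12\le t\le\tfrac12, \tag{1}
$$

where $W$ is standard Brownian motion, $f$ belongs to a class $\mathcal F$, and the target is $f(0)$. Call an interval *honest* if it contains $f(0)$ with probability at least $1-\alpha$ for every $f\in\mathcal F$.

Over Hölder classes, honesty prevents adaptation to unknown smoothness (Low, 1997; Cai and Low, 2004). Shape constraints change this. Dümbgen (2003) obtained adaptive bands for monotone and for convex functions, and Kwon and Kwon (2020) studied adaptive intervals under multivariate monotonicity. These results concern adaptation to smoothness. Cai, Low and Xia (2013), hereafter CLX, proved a stronger kind of statement. For the class $\mathcal F_m$ of nondecreasing functions, and for the class $\mathcal F_c$ of convex functions, a single honest interval is nearly as short at each $f$ as the best honest interval designed for that $f$.

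The proof in CLX chooses a bandwidth by a stopping rule, and then shows that the chosen bandwidth concentrates near an oracle value. The two classes receive different estimators and different coverage arguments. The length bounds involve numerically evaluated series, and the convex lower bound uses a lemma from a companion paper.

The present paper proves the same adaptivity theorem with a different interval: the shortest member of an explicit list. Its expected length is automatically at most that of any fixed member. CLX point out that this choice fails for their list, which always contains an empty interval. The remedy is to inflate each bias estimate by a fixed factor and to keep it above the noise level. The inflated estimates bound all the biases simultaneously, and the cost in probability is one geometric series. No stopping rule or concentration argument for the bandwidth is needed, and the shape constraint enters only through two elementary lemmas.

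Several ingredients are borrowed. The benchmark, the dyadic averages and the truncation and chord perturbations are from CLX. So is the idea of choosing the bandwidth with independent statistics, which they use in the monotone case; compare the sample splitting of Robins and van der Vaart (2006). The lower bound uses the argument of Pratt (1961), whose sharp form for convex classes is in Armstrong and Kolesár (2018). Minimizing an estimated bias plus a multiple of the standard deviation is familiar in point estimation; see Goldenshluger and Lepski (2011). The contribution here is the simultaneous bias bound that makes such a rule honest, together with a contrast that lets the same rule handle convex functions.

Section 2 introduces the benchmark and bounds it from below. Section 3 defines the interval and states the main theorem. Section 4 treats regression, Section 5 discusses consequences, and Section 6 contains the proofs.

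## 2. Benchmark and lower bound

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put $\bar\Phi=1-\Phi$ and $z_\alpha=\Phi^{-1}(1-\alpha)$. Write $L(\mathrm{CI})$ for the length of an interval. The benchmark of CLX is

$$
L^*_\alpha(f,\mathcal F)=\inf\{E_fL(\mathrm{CI}):\ \mathrm{CI}\text{ is honest over }\mathcal F\}.
$$

We compare it with the range of values at $0$ of functions close to $f$:

$$
\Omega=\operatorname{diam}\{g(0):\ g\in\mathcal F,\ \sqrt n\,\|g-f\|_2\le 2z_\alpha\}. \tag{2}
$$

This is a two-sided form of the local modulus of continuity of Cai and Low (2015).

**Theorem 1.** *If $\mathcal F$ is a convex set, $f\in\mathcal F$ and $0<\alpha<\frac12$, then $L^*_\alpha(f,\mathcal F)\ge\Omega/2$.*

It therefore suffices to construct an honest interval whose expected length is at most a constant times $\Omega$.

## 3. The confidence procedure

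### 3.1. Construction

For $j\ge2$, let $h_j=2^{-j}$ and $\sigma_j^2=1/(2nh_j)$. Writing $h=h_j$, we estimate $f(0)$ in both classes by the local average

$$
\delta_j=\frac1{2h}\int_{|t|\le h}dY(t).
$$

Its bias is measured by a contrast $\xi_j$. For monotone functions the contrast compares the two sides of the origin. For convex functions it compares the outer and inner halves of the shell $h<|t|\le2h$:

$$
\begin{aligned}
\mathcal F_m:\quad &\xi_j=\frac1h\Big(\int_0^h dY-\int_{-h}^0dY\Big), &&\rho=\tfrac12,\\
\mathcal F_c:\quad &\xi_j=\frac1h\Big(\int_{3h/2<|t|\le2h}dY-\int_{h<|t|\le3h/2}dY\Big), &&\rho=1.
\end{aligned}
$$

The constant $\rho$ records on which side of zero the bias can lie. Put $b_j=E_f\delta_j-f(0)$ and $\mu_j=E_f\xi_j$.

**Lemma 1.** *In either class the following hold for every $f$.*

*(a) The Gaussian sequences $(\delta_j)$ and $(\xi_j)$ are independent of each other. The standard deviation of $\delta_j$ is $\sigma_j$, that of $\xi_j$ is at most $2\sigma_j$, and $\sigma_{j+1}\ge\sqrt2\,\sigma_j$.*

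*(b) $0\le\mu_{j+1}\le\mu_j$ and $-(1-\rho)\mu_j\le b_j\le\rho\mu_j$.*

Thus $\mu_j$ bounds the bias, and we need an upper confidence bound for $\mu_j$. With $q=z_{\alpha/4}$, set

$$
U_j=3\max(\xi_j,\,q\sigma_j),\qquad
\mathrm{CI}_j=\big[\delta_j-\rho U_j-q\sigma_j,\ \ \delta_j+(1-\rho)U_j+q\sigma_j\big]. \tag{3}
$$

The length of $\mathrm{CI}_j$ is $U_j+2q\sigma_j$. It tends to infinity with $j$, so a shortest interval exists. Let $\hat\jmath$ be its index, taking the smallest in case of ties, and define

$$
\mathrm{CI}_*=\mathrm{CI}_{\hat\jmath}. \tag{4}
$$

### 3.2. Analysis of the interval

The probabilistic part of the argument uses nothing about $f$ beyond Lemma 1.

**Proposition 1.** *Let $0<\alpha\le0.4$. If (a) and (b) hold, then $P_f(f(0)\in\mathrm{CI}_*)\ge1-\alpha$, and for every index $k$,*

$$
E_fL(\mathrm{CI}_*)\le3\max(\mu_k,\,q\sigma_k)+(2q+2.4)\sigma_k. \tag{5}
$$

The next lemma supplies an index at which the right side of (5) is at most a constant times $\Omega$. Let $\kappa=1$ for $\mathcal F_m$ and $\kappa=4/\sqrt3$ for $\mathcal F_c$.

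**Lemma 2.** *For every $f$ in the class there is an index $k$ with $\mu_k\le\Omega$ and $2z_\alpha\sigma_k\le\kappa\Omega$.*

Substituting this index into (5) and applying Theorem 1 gives the main result.

**Theorem 2.** *Let $\mathcal F$ be $\mathcal F_m$ or $\mathcal F_c$, and let $0<\alpha\le0.4$. The interval $\mathrm{CI}_*$ is honest over $\mathcal F$, and for every $f\in\mathcal F$ and every $n$,*

$$
E_fL(\mathrm{CI}_*)\le c(\alpha)\,\frac\Omega2\le c(\alpha)\,L^*_\alpha(f,\mathcal F),
$$

*where*

$$
c(\alpha)=3\max\Big(2,\ \frac{\kappa z_{\alpha/4}}{z_\alpha}\Big)+\frac{\kappa\,(2z_{\alpha/4}+2.4)}{z_\alpha}. \tag{6}
$$

**Remark 1.** CLX obtain their constants by combining their Theorems 2 and 3 for monotone functions, and their Theorems 4 and 5 for convex functions. The constant (6) is smaller throughout their range $0<\alpha\le0.2$, as verified in Section 6.6. It is increasing in $\alpha$, so the first row below is a uniform bound on that range.

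| $\alpha$ | $\mathcal F_m$, here | $\mathcal F_m$, CLX | $\mathcal F_c$, here | $\mathcal F_c$, CLX |
|---|---|---|---|---|
| $0.2$ | 12.8 | 23.8 | 29.2 | 51.6 |
| $0.05$ | 10.2 | 14.40 | 19.2 | 24 |
| $0.01$ | 9.5 | 12.67 | 16.4 | 19 |
| $\to0$ | 8 | 9.97 | 11.6 | 12.3 |

## 4. Nonparametric regression

Suppose now that we observe

$$
y_i=f(x_i)+\sigma e_i,\qquad x_i=\frac i{2n},\qquad -n\le i\le n, \tag{7}
$$

where the $e_i$ are independent standard normal variables and $\sigma$ is known. The benchmark $L^*_\alpha$ now refers to this model.

Let $J=\lfloor\log_2(n+1)\rfloor$, and let $\ell_j=2^{J-j}-1$ for $1\le j\le J$. Writing $\ell=\ell_j$ and $p=(\ell+1)/2$, define

$$
\delta_j=\frac1{2\ell+1}\sum_{|i|\le\ell}y_i,\qquad \sigma_j^2=\frac{\sigma^2}{2\ell+1}.
$$

Put $\xi_J=0$, and for $j<J$ let

$$
\begin{aligned}
\mathcal F_m:\quad&\xi_j=\frac2{2\ell+1}\sum_{i=1}^{\ell}(y_i-y_{-i}),\\
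\mathcal F_c:\quad&\xi_j=\frac1{2p}\sum_{i=\ell+1}^{\ell+p}(y_{i+p}+y_{-i-p}-y_i-y_{-i}).
\end{aligned}
$$

Define $\mathrm{CI}_*$ by (3) and (4), with the same values of $\rho$.

**Theorem 3.** *Let $\mathcal F$ be $\mathcal F_m$ or $\mathcal F_c$, and let $0<\alpha\le0.4$. In model (7), $\mathrm{CI}_*$ is honest over $\mathcal F$ and satisfies $E_fL(\mathrm{CI}_*)\le c(\alpha)L^*_\alpha(f,\mathcal F)$ for all $f\in\mathcal F$, where $c(\alpha)$ is given by (6) with $\kappa=5$.*

**Remark 2.** The observation $y_0=\delta_J$ cannot be left out. Take $f(t)=Kt$ in $\mathcal F_m$, or $f(t)=K|t|$ in $\mathcal F_c$. Within the class, $f(0)$ can be moved anywhere in $[0,K/(2n)]$ without changing $f$ at the other design points. An honest interval that ignores $y_0$ therefore has expected length at least $(1-\alpha)K/(2n)$, whereas $L^*_\alpha\le2z_{\alpha/2}\sigma$ for every $K$. The regression intervals in CLX omit $y_0$, so their Theorems 6 and 7 need such an amendment when the benchmark is taken in model (7).

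## 5. Discussion

### 5.1. The local modulus and minimax rates

CLX express their lower bound through

$$
\omega(\varepsilon)=\sup\{|g(0)-f(0)|:\ g\in\mathcal F,\ \|g-f\|_2\le\varepsilon\}.
$$

Convexity of $\mathcal F$ gives $\Omega\le2\omega(2z_\alpha/\sqrt n)\le4\omega(z_\alpha/\sqrt n)$. Theorem 2 therefore also bounds the expected length by $2c(\alpha)\,\omega(z_\alpha/\sqrt n)$.

Minimax adaptivity follows directly from (5). Suppose $f$ is Hölder with exponent $\beta$ and constant $M\ge1$, where $0<\beta\le1$ in the monotone case and $1\le\beta\le2$ in the convex case. The bounds $\mu_j\le a$ in Section 6.4 give $\mu_j\le4Mh_j^\beta$. Taking $h_k$ of order $(nM^2)^{-1/(2\beta+1)}$ shows that the expected length is at most a constant, depending only on $\alpha$, times $M^{1/(2\beta+1)}n^{-\beta/(2\beta+1)}$.

### 5.2. Other points

Theorem 2 holds with the same constants at every interior point $t_0$. By reflection assume $t_0\ge0$. Put $\eta=\frac12-t_0$, center all windows at $t_0$, and use $h_j=2^{1-j}\eta$, so that $\sigma_2^2=1/(n\eta)$.

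The only step that changes is the bound $2z_\alpha\sigma_2\le\kappa\Omega$ in the proof of Lemma 2. In place of a constant, add to $f$ a positive multiple of $1\{t\ge t_0\}$ in the monotone case, or of $\big(1+(t-t_0)/(2\eta)\big)_+$ in the convex case. These functions equal $1$ at $t_0$ and have norms at most $\sqrt\eta$ and $\frac32\sqrt\eta$, respectively. Each norm is at most $\kappa\sqrt\eta$, which gives the bound.

## 6. Proofs

### 6.1. Proof of Theorem 1

Let $\mathrm{CI}$ be honest, and let $g\in\mathcal F$ satisfy $\sqrt n\|g-f\|_2\le2z_\alpha$. For $0\le s\le1$, the function $f_s=f+s(g-f)$ lies in $\mathcal F$. Rejecting $f_s$ when $f_s(0)\notin\mathrm{CI}$ is therefore a test of level $\alpha$. By the Neyman–Pearson lemma, its power at $f$ is at most $\Phi(\sqrt n\|f_s-f\|_2-z_\alpha)$. Hence

$$
P_f\big(f_s(0)\in\mathrm{CI}\big)\ge\Phi\big(z_\alpha(1-2s)\big).
$$

By symmetry, the right side has integral $\frac12$ over $s\in[0,1]$. By Fubini's theorem, $\mathrm{CI}$ covers in expectation at least half of the segment between $f(0)$ and $g(0)$. Apply this to one function with $g(0)\ge f(0)$ and one with $g(0)\le f(0)$, add the two bounds, and take suprema. ∎

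### 6.2. Proof of Lemma 1

(a) The standard deviations of $\delta_j$ and $\xi_j$ are $\sigma_j$ and $2\sigma_j$ by direct calculation, and $\sigma_{j+1}=\sqrt2\sigma_j$. The kernel of each $\delta_j$ is even and is constant on every dyadic shell. The kernel of each $\xi_k$ is odd in the monotone case. In the convex case it is supported on one shell and has integral zero. In both cases the two kernels are orthogonal, so the jointly Gaussian sequences are independent.

(b) Write $h=h_j$. If $f$ is nondecreasing, then

$$
\mu_j=\int_0^1\{f(hs)-f(-hs)\}\,ds \tag{8}
$$

is nonnegative and nondecreasing in $h$. Let $A\ge0$ be the average of $f-f(0)$ over $[0,h]$, and let $B\ge0$ be the average of $f(0)-f$ over $[-h,0]$. Then $\mu_j=A+B$ and $b_j=(A-B)/2$, so $|b_j|\le\mu_j/2$.

If $f$ is convex, then $G(t)=\frac12\{f(t)+f(-t)\}-f(0)$ is convex and nondecreasing on $[0,\frac12]$, with $G(0)=0$. We have

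$$
b_j=\frac1h\int_0^hG(t)\,dt,\qquad
\mu_j=\frac2h\int_h^{3h/2}\{G(t+h/2)-G(t)\}\,dt. \tag{9}
$$

Let $D$ be a subgradient of $G$ at $h$. Chords of $G$ to the left of $h$ have slopes in $[0,D]$, and chords to the right have slopes at least $D$. Therefore

$$
0\le b_j\le Dh/2\le\mu_j,\qquad 0\le\mu_{j+1}\le Dh/4\le\mu_j.\qquad ∎
$$

### 6.3. Proof of Proposition 1

*Coverage.* We first show that

$$
P_f(\mu_j\le U_j\text{ for all }j)\ge1-\alpha/2. \tag{10}
$$

Put $v_j=\mu_j/(3\sigma_j)$. The event $U_j<\mu_j$ requires both $v_j>q$ and $\xi_j-\mu_j<-2\sigma_jv_j$. It is thus impossible if $v_j\le q$, and has probability at most $\bar\Phi(v_j)$ otherwise.

By (a) and (b), $v_j\ge\sqrt2\,v_{j+1}$. So only finitely many $v_j$ exceed $q$, and in increasing order they exceed $q,\sqrt2q,2q,\dots$. For $x\ge0$, integrating the inequality $\phi(t+(\sqrt2-1)x)\le e^{-x^2/2}\phi(t)$ over $t\ge x$ gives $\bar\Phi(\sqrt2x)\le e^{-x^2/2}\bar\Phi(x)$. Since $q\ge z_{0.1}$, we have $e^{-q^2/2}\le\frac12$. Hence

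$$
P_f(U_j<\mu_j\text{ for some }j)\le\sum_{i\ge0}\bar\Phi(2^{i/2}q)\le2\bar\Phi(q)=\alpha/2,
$$

which proves (10).

The index $\hat\jmath$ depends only on $(\xi_j)$, which is independent of $(\delta_j)$. Conditioning on $\hat\jmath$ gives

$$
P_f\big(|\delta_{\hat\jmath}-f(0)-b_{\hat\jmath}|\le q\sigma_{\hat\jmath}\big)=1-\alpha/2. \tag{11}
$$

When the events in (10) and (11) both occur, (b) shows that $f(0)\in\mathrm{CI}_{\hat\jmath}$.

*Length.* Since $\mathrm{CI}_*$ is the shortest interval in the list,

$$
L(\mathrm{CI}_*)\le U_k+2q\sigma_k\le3\max(\mu_k,q\sigma_k)+3(\xi_k-\mu_k)_++2q\sigma_k.
$$

Take expectations and use $E_f(\xi_k-\mu_k)_+\le2\sigma_k/\sqrt{2\pi}\le0.8\,\sigma_k$. ∎

### 6.4. Proof of Lemma 2

Fix $j$ and write $h=h_j$. We exhibit $g_-,g_+\in\mathcal F$ such that

$$
a:=g_+(0)-g_-(0)\ge\mu_j,\qquad\|g_\pm-f\|_2\le\kappa a\sqrt h. \tag{12}
$$

In the monotone case, let $g_+$ equal $f(h)$ on $[0,h]$ and $f$ elsewhere. Let $g_-$ equal $f(-h)$ on $[-h,0]$ and $f$ elsewhere. Then $a=f(h)-f(-h)\ge\mu_j$ by (8). Each function differs from $f$ by at most $a$, on an interval of length $h$, so (12) holds.

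In the convex case, let $g_-=f$, and obtain $g_+$ by replacing $f$ on $[-2h,2h]$ with its chord. Then $a=G(2h)\ge\mu_j$ by (9). On $[-2h,2h]$ the difference $g_+-f$ is concave and nonnegative. It lies below a supporting line $a+\gamma t$ at $0$, and nonnegativity at $\pm2h$ forces $|\gamma|\le a/(2h)$. Thus

$$
\|g_+-f\|_2^2\le\int_{-2h}^{2h}(a+\gamma t)^2\,dt\le\tfrac{16}3a^2h,
$$

and (12) holds again.

Let $\varepsilon=2z_\alpha/\sqrt n$. If $a>0$, replace $g_\pm$ by $f+\lambda(g_\pm-f)$ with $\lambda=\min\{1,\varepsilon/(\kappa a\sqrt h)\}$. These functions lie in $\mathcal F$ and within distance $\varepsilon$ of $f$, so $\Omega\ge\lambda a=\min\{a,\varepsilon/(\kappa\sqrt h)\}$. Since $\varepsilon/\sqrt{h_j}=2z_\alpha\sigma_{j+1}$, it follows that

$$
\mu_j>\Omega\quad\Longrightarrow\quad2z_\alpha\sigma_{j+1}\le\kappa\Omega. \tag{13}
$$

Let $k$ be the first index with $\mu_k\le\Omega$. It exists by (13), because $\sigma_j\to\infty$. If $k>2$, apply (13) with $j=k-1$. If $k=2$, the functions $f\pm\varepsilon$ show that $\Omega\ge2\varepsilon\ge2z_\alpha\sigma_2$. ∎

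This completes the proof of Theorem 2.

### 6.5. Proof of Theorem 3

Replace $\sqrt n\|g-f\|_2$ by $\sigma^{-1}\{\sum_i(g-f)^2(x_i)\}^{1/2}$ in (2). The proofs of Theorem 1 and Proposition 1 are unchanged, so only the two lemmas need checking.

*Lemma 1.* Since $\ell_j=2\ell_{j+1}+1$, we have $2\le\sigma_{j+1}^2/\sigma_j^2\le3$. For $j<J$, the variance of $\xi_j$ is $8\ell\sigma^2/(2\ell+1)^2$ in the monotone case and $2\sigma^2/(\ell+1)$ in the convex case. Both are at most $4\sigma_j^2$. Orthogonality holds as before, the shells now being $\ell<|i|\le2\ell+1$. This proves (a).

For (b), note that $b_J=\mu_J=0$, and let $j<J$. In the monotone case, $\mu_j$ is $2\ell/(2\ell+1)$ times the average of $f(x_i)-f(x_{-i})$ over $1\le i\le\ell$. Both factors are nonnegative and nondecreasing in $\ell$, and $|b_j|\le\mu_j/2$ as before. In the convex case, $\mu_j$ is the average of $G(x_{i+p})-G(x_i)$ over $\ell<i\le\ell+p$. If $D$ is a subgradient of $u\mapsto G(u/(2n))$ at $\ell$, then

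$$
0\le b_j\le\frac{\ell(\ell+1)}{2\ell+1}D\le pD\le\mu_j,\qquad0\le\mu_{j+1}\le pD/2\le\mu_j.
$$

*Lemma 2.* For $j<J$, use the functions $g_\pm$ of Section 6.4, with $x_\ell$ in place of $h$ in the monotone case and $x_{2\ell+1}$ in place of $2h$ in the convex case. Again $a\ge\mu_j$. Each function differs from $f$ by at most $2a$, at no more than $4\ell+1$ design points, so its distance from $f$ is at most $\sqrt8\,a/\sigma_j$. Shrinking toward $f$ as before, $\mu_j>\Omega$ implies $2z_\alpha\sigma_j\le\sqrt8\,\Omega$. Hence $2z_\alpha\sigma_{j+1}\le\sqrt{24}\,\Omega$, and (13) holds with $\kappa=5$.

Let $k$ be the first index with $\mu_k\le\Omega$, which exists because $\mu_J=0$. If $k>1$, apply (13). If $k=1$, constant shifts of $f$ give $\Omega\ge4z_\alpha\sigma/\sqrt{2n+1}$. Since $2n+1\le5(2^J-1)$, this is at least $4z_\alpha\sigma_1/\sqrt5$, which suffices. ∎

### 6.6. Verification of Remark 1

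This comparison is not used in the proofs above. Put $x=z_\alpha$ and $\Delta=z_{\alpha/4}-z_\alpha$. Log-concavity of $\bar\Phi$ shows that $\Delta$ increases with $\alpha$, and hence so does (6). For $\alpha\le0.2$ we have $x\ge0.84$ and $0<\Delta\le0.81$.

The constants of CLX for the monotone and convex classes are, respectively,

$$
\frac{1.21\sqrt2\,(3x+2\sqrt2\,z_{\alpha/2})}{x-\phi(0)}\quad\text{and}\quad
\frac{3.75\,\{x+(\sqrt5+\sqrt2)z_{\alpha/12}\}}{\sqrt2\,\{x-\phi(0)\}}.
$$

The first is at least $9.97+3.88/x$, while (6) with $\kappa=1$ is at most $8+4.02/x$, which is smaller.

The second is at least $(12.32x+9.67\Delta)/(x-0.39)$, while (6) with $\kappa=4/\sqrt3$ is at most $\{11.55(x+\Delta)+5.55\}/x$. After multiplication by $x(x-0.39)$, the difference of these two bounds is at least

$$
0.77x^2-1.05x+2.16+\Delta(4.5-1.88x).
$$

This expression is linear in $\Delta$. At both $\Delta=0$ and $\Delta=0.81$ it is a quadratic in $x$ with positive leading coefficient and negative discriminant, so it is positive. ∎
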